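\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}

\newcommand{\ld}{[\![}
\newcommand{\rd}{]\!]}
\newcommand{\niu}[1]{\medskip\noindent\underline{\sf #1}\par\nopagebreak\smallskip}
\newcommand{\teta}{\tilde{\eta}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\btN}{\widetilde{\mathbf{N}}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\bfteta}{\boldsymbol{\tilde\eta}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\hg}{\widehat{\mathbf{g}}}
\newcommand{\hG}{\widehat{\mathbf{G}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{\bf The sum of an $L_\infty$ triplet:\\ all-order equivalence of WZW-like and $L_\infty$ closed superstring field theories}
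\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Wess-Zumino-Witten-like action for NS-NS superstring field theory is specified by three mutually commuting cyclic $L_\infty$ products, two of which serve as constraints. We show that, up to a local field redefinition, the action depends only on the sum of the three products, modulo cyclic isomorphisms obeying a bound on picture number. The choice of constraints is therefore immaterial. As a consequence, the heterotic action of Berkovits, Okawa and Zwiebach and the earlier WZW-like NS-NS action of Matsunaga are off-shell equivalent, to all orders in the string field, to the $L_\infty$ actions of Erler, Konopka and Sachs. This equivalence was previously known through quartic order. The field redefinition is the solution of an explicit flow equation.
\end{abstract}

\section{Introduction}

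In \cite{M16}, Matsunaga described the actions for the NS-NS sector of superstring field theory by a triplet $(\bL^{c},\bL^{\tilde c};\bL^{p})$ of mutually commuting cyclic $L_\infty$ products. The first two products impose constraints and the third gives the equation of motion. Together they determine a Wess-Zumino-Witten-like (WZW-like) action. Two such actions were shown to be off-shell equivalent when a cyclic isomorphism maps one triplet to the other member by member. In this paper we prove that it is enough to relate the {\it sums} of the triplets. The members may then play different roles in the two theories.

The need for such a statement is seen from the free action,
\begin{align}
S[\Psi]=\frac12\,\langle \Psi , Q\,\eta\,\teta\,\Psi\rangle ,
\end{align}
in which the BRST operator $Q$ and the zero modes $\eta$, $\teta$ appear on the same footing. The known interacting theories treat them in two different ways. In the $L_\infty$ action of Erler, Konopka and Sachs (EKS) \cite{EKS}, and in the {\it alternative} WZW-like actions of \cite{GM17,M16}, the constraints extend $\eta$ and $\teta$, and the equation of motion extends $Q$. In the {\it conventional} WZW-like actions, one constraint extends $Q$, and the equation of motion is given by $\eta$. These are the heterotic action of Berkovits, Okawa and Zwiebach (BOZ) \cite{BOZ} and the earlier NS-NS action of \cite{M14}. The member-by-member argument cannot compare the two kinds.

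For open strings with Witten's associative product, the Berkovits action \cite{Berk} can be written in both ways, and its equivalence to the $A_\infty$ action was proved in \cite{EOT,E15}. For closed strings, Goto and Matsunaga gave a condition for on-shell equivalence and verified off-shell equivalence through quartic order \cite{GM15,GM17}. The all-order statement is left open in \cite{GM17} and in section 5 of \cite{M16}, and we know of no later proof. The WZW-like actions that include the Ramond sectors \cite{GK,KS,K21} are built on the alternative form.

Our method is to write a gauge invariant action that uses only the sum of the products. It reduces exactly to the conventional action for one kind of sum, and to the alternative action for the other. We show that a change of the sum by a suitable cyclic isomorphism is compensated by a field redefinition (Theorem 1). The EKS construction provides such a change, and we obtain (Theorem 2)
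\begin{align}
S_{\rm BOZ}[V]=S_{\rm EKS}\big[\eta\,\phi(V)\big],\qquad \phi(V)=V+O(V^2),
\end{align}
to all orders. In the NS-NS sector we show that every WZW-like action is equivalent to an $L_\infty$ action, and that triplets with equivalent sums give equivalent actions (Theorem 3). This includes the triplets of \cite{EKS,GM17,M14,M16}. All statements are classical, and hold as identities of formal power series in the string field.

Several ideas are borrowed. The sum of $Q$, $\eta$ and the string products, acting on all pictures, appears in Kroyter's democratic theory \cite{Kroyter}. Erler pointed out that different open string formulations are ways of splitting this one field equation \cite{E17}. Our action is a Hamilton-Jacobi action on an interval with polarised boundary conditions. Cattaneo, Mnev and Wernli used this device to obtain the gauged WZW model from Chern-Simons theory \cite{CMW}. The passage from an infinitesimal to a finite redefinition is Moser's argument \cite{Moser}.

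In section 2 we define the class of sums and give their normal form. In section 3 we construct the action and the field redefinition. In section 4 we recover the two kinds of WZW-like action and treat the heterotic string. Section 5 deals with NS-NS triplets, and we conclude in section 6. Appendix A proves a uniqueness statement used in section 5.

\section{Sums of $L_\infty$ products}

\subsection*{Conventions}

Up to section 4 there is a single picture number. The main example is the heterotic NS large Hilbert space $\cH=\oplus_p\cH_p$, with $b_0^-=L_0^-=0$ imposed and all pictures $p$ included. The degree of a state is its ghost number minus two, and it determines the Grassmann parity. In terms of the BPZ inner product with $c_0^-$ inserted, we set
\begin{align}
\omega(A,B)=(-)^A\langle A,B\rangle=-(-)^{AB}\omega(B,A).
\end{align}
This form pairs degree $d$ with $-d$, and picture $p$ with $-1-p$. We write $P_p$ for the projector on $\cH_p$, and put $P_+=\sum_{p\ge0}P_p$ and $P_-=\sum_{p<0}P_p$. The form $\omega$ vanishes on each of the subspaces $\cH_\pm=P_\pm\cH$. Only these algebraic properties will be used.

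A product $b$ is a sequence of graded symmetric $n$-linear maps $b_n$, $n\ge1$, each with finitely many picture components. Boldface denotes the coderivation and $\ld\,\cdot\,,\cdot\,\rd$ the graded commutator. For an even state $\cA$ we write
\begin{align}
b(\cA)=\sum_{n\ge1}\frac{b_n(\cA^n)}{n!},\qquad
b_\cA(X_1,\dots,X_k)=\sum_{n\ge0}\frac{b_{n+k}(\cA^n,X_1,\dots,X_k)}{n!}.
\end{align}
The product is cyclic if
\begin{align}\label{cyc}
\omega\big(b_n(A_1,\dots,A_n),A_{n+1}\big)=-(-)^{bA_1}\,\omega\big(A_1,b_n(A_2,\dots,A_{n+1})\big).
\end{align}
Cyclic products, among them $Q$ and $\eta$, are closed under the commutator. An $L_\infty$ product $M$ has degree one and satisfies $\bM^2=0$. This implies
\begin{align}\label{bianchi}
M_\cA\,M(\cA)=0,\qquad M_\cA M_\cA X=-M_\cA\big(M(\cA),X\big).
\end{align}

We call a cyclic product $\mu$ of degree zero with $\mu_1=0$ a {\it generator}. Commutators of generators raise the number of inputs. Hence, for each class of generators used below, the exponentials $\hg=e^{\bmu}$ form a group. The group contains the path-ordered exponentials, and the infinite products with finitely many factors at each number of inputs. With $g(\cA)=\pi_1\hg\,e^{\wedge\cA}$ and $\bM'=\hg\,\bM\,\hg^{-1}$, we have the standard relations
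\begin{subequations}\label{iso}
\begin{align}
\omega(g_\cA X,g_\cA Y)&=\omega(X,Y),\qquad M'\big(g(\cA)\big)=g_\cA M(\cA),\\
M'_{g(\cA)}\,g_\cA X&=g_\cA M_\cA X+g_\cA\big(M(\cA),X\big).
\end{align}
\end{subequations}

We use the homotopy of \cite{EKS}, which inserts the BPZ even zero mode $\xi$ once on each leg:
\begin{align}\label{h}
h\,b_n=\frac{1}{n+1}\Big(\xi\,b_n+(-)^b\,b_n(\xi\wedge\mathbb{I}_{n-1})\Big),\qquad
\ld\bfeta,h\mathbf{b}\rd+h\ld\bfeta,\mathbf{b}\rd=\mathbf{b}.
\end{align}
It preserves cyclicity, raises the picture by one and lowers the degree by one.

A {\it local field redefinition} is a power series $\phi(V)=V+O(V^2)$ in which each order is a finite sum of compositions of the given products, generators and ghost zero modes. In particular it contains no propagator. Such maps form a group under composition.

\subsection*{Two kinds of pairs}

Let $\bN=\bfeta+\dots$ and $\bL=\bQ+\dots$ be commuting cyclic $L_\infty$ products. Take one as the constraint $C$ and the other as the dynamical product $D$. For a path $B(t)$ of states of degree $-1$ and picture $0$, the WZW-like action is
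\begin{align}\label{pair}
S_{C;D}[B]=\int_0^1dt\,\omega\big(B,D(G)\big),\qquad \partial_tG=C_GB,\quad G(0)=0 .
\end{align}
Here $G$ is the pure-gauge-like field and $B$ is the associated field. For a constant path $B=V$ this is the usual action of the string field $V$, written with the linear interpolation $tV$. Requiring $G$ to have a definite picture, and $D(G)$ to have picture $-1$, leads to two assignments of pictures:
\begin{align}\label{kinds}
\begin{array}{l|c|c|c|c}
 & (C;D) & G & N_n & L_n\\ \hline
\text{conventional} & (L;N) & 0 & -1 & 0\\
\text{alternative} & (N;L) & -1 & n-2 & n-1
\end{array}
\end{align}

\subsection*{Polarised sums}

A cyclic $L_\infty$ product $M$ is {\it polarised} if $M_1=\eta-Q$ and the pictures $k$ of $M_n$ satisfy
\begin{align}
-1\le k\le n-1 .
\end{align}
The sum $\bM=\bN-\bL$ of a pair of either kind is polarised. A general polarised product need not be such a sum. A generator is {\it admissible} if the pictures of $\mu_n$ satisfy $0\le k\le n-1$. It then maps each of $\cH_\pm$ to itself.

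Admissible generators are closed under the commutator, and their adjoint action preserves the bound on the pictures of $M_n$. We call two polarised products {\it equivalent} if they are joined by a path
\begin{align}\label{path}
\partial_\tau\bM(\tau)=\ld\bM(\tau),\bmu(\tau)\rd,\qquad 0\le\tau\le1,
\end{align}
where $\mu(\tau)$ is admissible and each $\mu_n(\tau)$ is polynomial in $\tau$. This is the same as being conjugate by the exponential of an admissible generator.

\niu{Normal form}
{\it Every polarised $\bM$ is equivalent to $\bfeta-\bL^{S}$, where $L^S_n$ has picture $n-1$, $(\bL^S)^2=0$ and $\ld\bfeta,\bL^S\rd=0$.}

Suppose that $M_m$ has picture $m-1$ for $2\le m<n$. The $n$-input part of $\bM^2=0$ is
\begin{align}
\ld\bfeta-\bQ,\bM_n\rd+\frac12\sum_{m=2}^{n-1}\ld\bM_m,\bM_{n+1-m}\rd=0,
\end{align}
and the sum over $m$ has picture $n-1$. Let $M_n^{(k)}$ be the component of $M_n$ of lowest picture. The part of picture $k-1$ gives $\ld\bfeta,\bM_n^{(k)}\rd=0$. If $k\le n-2$, the generator $\mu=hM_n^{(k)}$ is admissible. The conjugation $\bM\to e^{\bmu}\bM e^{-\bmu}$ leaves the lower products fixed and changes $\bM_n$ by $-\bM_n^{(k)}+\ld\bQ,\bmu\rd$. This raises the lowest picture, so after at most $n$ steps only picture $n-1$ remains. Induction on $n$ gives the stated form, and the two relations for $\bL^S$ are the picture components of $\bM^2=0$.

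\section{WZW-like action for a polarised sum}

\subsection*{Algebraic ingredients}

Fix a polarised $M$. Let $B(t)$ be a polynomial path of states of degree $-1$ and picture $0$. We define a degree zero field $\cA(t)$, with components in all pictures, by the boundary value problem
\begin{align}\label{bvp}
\partial_t\cA=M_\cA B,\qquad \cA(0)\in\cH_+,\qquad \cA(1)\in\cH_- .
\end{align}
It is equivalent to the integral equation
\begin{align}
\cA=K\,M_\cA B,\qquad (Kf)(t)=\int_0^tdt'\,P_-f(t')-\int_t^1dt'\,P_+f(t').
\end{align}
Iteration gives a unique solution as a power series in $B$ without constant term. Each order is polynomial in $t$ and contains finitely many pictures. For a constant path $B=V$,
\begin{align}\label{lowA}
\cA(t)=t\,\eta V+(1-t)\,QV+O(V^2).
\end{align}

Introduce the curvature $\cF=M(\cA)$ and the operator $TX=M_\cA(B,X)$. Since $B$ and $\cF$ are odd, (\ref{bianchi}) and (\ref{cyc}) give
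\begin{align}\label{T}
\partial_t\cF=M_\cA M_\cA B=T\cF,\qquad \omega(TX,Y)=-\omega(X,TY).
\end{align}
The bounds on the pictures of $M_n$ give
\begin{align}\label{Fbc}
\cF(0)\in\cH_+\oplus\cH_{-1},\qquad \cF(1)\in\cH_- .
\end{align}

\niu{Projection formula}
{\it Let $\beta(t)$ be a path of degree $-1$ with arbitrary pictures. Then}
\begin{align}\label{proj}
\int_0^1dt\,\omega(\beta,\cF)=\int_0^1dt\,\omega(R\beta,\cF),
\end{align}
{\it where $R\beta$ is the $t$-independent state of picture $0$ given by}
\begin{align}\label{R}
R\beta=P_0\int_0^1dt\,\sum_{k\ge0}(T\bar K)^k\beta,\qquad \bar Kf=K\Big(f-P_0\int_0^1dt\,f\Big).
\end{align}

The series is finite at each order because $T=O(B)$. To prove the formula, put $f=\sum_k(T\bar K)^k\beta$ and $X=\bar Kf$. Then $f=\beta+TX$ and $\partial_tX=f-R\beta$. By (\ref{T}),
\begin{align}
\partial_t\,\omega(X,\cF)=\omega(\partial_tX-TX,\cF)=\omega(\beta-R\beta,\cF).
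\end{align}
At $t=1$ both $X$ and $\cF$ lie in $\cH_-$, so $\omega(X,\cF)=0$. At $t=0$ we have $X=-(P_+-P_0)\int_0^1dt\,f$, whose pictures are at least $1$. The pictures of $\cF(0)$ are at least $-1$, so $\omega(X,\cF)$ again vanishes. Integration over $t$ gives (\ref{proj}).

\subsection*{Action, equation of motion and gauge invariance}

With $\cA$ the solution of (\ref{bvp}), we define
\begin{align}\label{W}
W_M[B]=\int_0^1dt\,\Big(\frac12\,\omega(\cA,\partial_t\cA)+\omega\big(B,M(\cA)\big)\Big).
\end{align}
If both $B$ and $M$ are varied, then
\begin{align}\label{dW}
\delta W_M[B]=\int_0^1dt\,\Big(\omega(\delta B,\cF)+\omega\big(B,(\delta M)(\cA)\big)\Big).
\end{align}
Indeed, $\cA$ and $\delta\cA$ lie in the same subspace $\cH_\pm$ at each end, so integration by parts leaves no boundary term. By cyclicity, $\omega(B,M_\cA\delta\cA)=-\omega(\delta\cA,M_\cA B)$. The terms containing $\delta\cA$ thus add up to $\int dt\,\omega(\delta\cA,\partial_t\cA-M_\cA B)=0$.

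The string field action is $W_M[V]$, with $V$ constant. Its kinetic term is $\frac12\omega(V,\eta QV)$ and its equation of motion is $P_{-1}\int_0^1dt\,\cF=0$. For any state $\Lambda$ of degree $-2$ we have $\omega(M_\cA\Lambda,\cF)=-\omega(\Lambda,M_\cA\cF)=0$. By (\ref{proj}), the action is therefore invariant under
\begin{align}
\delta V=R\,M_\cA\Lambda=\eta\,P_1\Lambda-Q\,P_0\Lambda+\dots .
\end{align}
Both gauge invariances arise without splitting $M$ into commuting parts.

\subsection*{Variation of the sum}

\niu{Theorem 1}
{\it Let $M(\tau)$ be a path (\ref{path}) of polarised products. Define $V_\tau$ by
\begin{align}\label{flow}
\partial_\tau V_\tau=-R\big(\mu(\tau)_\cA V_\tau\big),\qquad V_0=V,
\end{align}
where $\cA$ and $R$ are formed from $M(\tau)$ and $B=V_\tau$. Then $\phi(V)=V_{1}$ is a local field redefinition, and}
\begin{align}
W_{M(1)}\big[\phi(V)\big]=W_{M(0)}[V].
\end{align}

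Equation (\ref{path}) says that $(\partial_\tau M)(\cA)=M_\cA\,\mu(\cA)-\mu_\cA\cF$. At fixed $V$, we use (\ref{dW}), cyclicity and (\ref{bvp}) to find
\begin{align}\label{dtau}
\partial_\tau W_{M(\tau)}[V]
&=\int_0^1dt\,\Big(\omega\big(V,M_\cA\,\mu(\cA)\big)-\omega(V,\mu_\cA\cF)\Big)\nonumber\\
&=\int_0^1dt\,\Big(\omega\big(\partial_t\cA,\mu(\cA)\big)+\omega(\mu_\cA V,\cF)\Big).
\end{align}
Since $\mu$ is cyclic, the first term is the total derivative
\begin{align}
\omega\big(\partial_t\cA,\mu(\cA)\big)=\partial_t\sum_{n\ge2}\frac{1}{(n+1)!}\,\omega\big(\cA,\mu_n(\cA^n)\big).
\end{align}
An admissible $\mu$ preserves $\cH_+$ and $\cH_-$, so the sum vanishes at $t=0$ and at $t=1$. The projection formula turns the second term of (\ref{dtau}) into $\int dt\,\omega(R\,\mu_\cA V,\cF)$. By (\ref{dW}), this is cancelled by the variation (\ref{flow}) of the field. Hence $W_{M(\tau)}[V_\tau]$ is independent of $\tau$.

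Because $\mu_1=0$, the right-hand side of (\ref{flow}) starts at second order in $V_\tau$. The equation is thus solved uniquely, order by order, by integrating polynomials in $t$ and $\tau$. The projectors in $K$ and $R$ only select terms of definite picture. Each order of $\phi$ is therefore a finite sum of compositions of products and generators. This completes the proof.

\niu{Straightening a path}
In section 5 we also need the following fact. {\it For every path $B(t)$ there is a constant $V=\int_0^1dt\,B+O(B^2)$, depending locally on $B$, such that}
\begin{align}\label{straight}
W_M[B]=W_M[V].
\end{align}
Put $U_0=\int_0^1dt\,B$ and $\beta=B-U_0$. Define $B_\sigma=U_\sigma+(1-\sigma)\beta$ by $\partial_\sigma U_\sigma=R\beta$, with $R$ formed from $B_\sigma$. Since $\int_0^1dt\,\beta=0$, we have $R\beta=O(B^2)$, and the equation is solved order by order. By (\ref{dW}) and (\ref{proj}), $\partial_\sigma W_M[B_\sigma]=\int dt\,\omega(R\beta-\beta,\cF)=0$. We can take $V=U_1$.

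\section{Two reductions}

We now show that (\ref{W}) reproduces both actions in (\ref{kinds}). With $\bar B(t)=B(1-t)$,
\begin{subequations}\label{red}
\begin{align}
W_{N-L}[B]&=S_{L;N}[\bar B] &&\text{for a conventional pair},\label{redc}\\
W_{N-L}[B]&=-S_{N;L}[B] &&\text{for an alternative pair}.\label{reda}
\end{align}
\end{subequations}

\subsection*{Conventional pairs}

Here no product raises the picture, so by induction on the order $\cA$ has pictures $p\le0$. Put $G=P_0\cA$ and $a=P_{-1}\cA$. Counting pictures, we find
\begin{align}
\partial_tG=-L_GB,\qquad G(1)=0,\qquad a(0)=0,\qquad P_{-1}\cF=N(G)-L_Ga .
\end{align}
Only $G$ and $a$ contribute to the first term of (\ref{W}). After integration by parts it equals
\begin{align}
\int_0^1dt\,\omega(a,\partial_tG)=-\int_0^1dt\,\omega(a,L_GB)=\int_0^1dt\,\omega(B,L_Ga).
\end{align}
This cancels the $a$-dependence of the second term, and leaves $\int dt\,\omega(B,N(G))$. The substitution $t\to1-t$ gives (\ref{redc}).

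\subsection*{Alternative pairs}

In terms of the shifted picture $p+1$, all $L_n$ have weight $0$, all $N_n$ have weight $-1$, and $B$ has weight $1$. By induction, $\cA$ has pictures $p\ge-1$. Now put $G=P_{-1}\cA$ and $a=P_0\cA$. Then
\begin{align}
\partial_tG=N_GB,\qquad G(0)=0,\qquad a(1)=0,\qquad P_{-1}\cF=N_Ga-L(G).
\end{align}
The first term of (\ref{W}) equals $\int dt\,\omega(a,\partial_tG)=-\int dt\,\omega(B,N_Ga)$. The field $a$ cancels again, and we obtain (\ref{reda}).

Together with Theorem 1, these reductions show that pairs with equivalent sums give equivalent actions, with the signs in (\ref{red}). By the normal form, every pair gives an action equivalent to $-S_{\eta;L^S}$, which is an $L_\infty$ action for the small-space field $\eta V$.

\subsection*{The heterotic string}

Let $\bL^{\rm B}$ denote Zwiebach's products \cite{Zw}. They are cyclic, have picture zero and commute with $\bfeta$. Dropping the overall constant and setting the coupling to one, the BOZ action \cite{BOZ} is
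\begin{align}
S_{\rm BOZ}[V]=\int_0^1dt\,\langle\eta V,G(t)\rangle=S_{L^{\rm B};\eta}[V],\qquad \partial_tG=L^{\rm B}_GV,\quad G(0)=0 .
\end{align}
We recall the EKS construction \cite{EKS}. It gives cyclic products and generators, labelled by their picture in the upper index,
\begin{align}
\bL(s,u)=\sum_{m,n\ge0}s^mu^n\,\bL^{(n)}_{m+n+1},\qquad
\blam(s,u)=\sum_{m,n\ge0}s^mu^n\,\blam^{(n+1)}_{m+n+2},
\end{align}
which satisfy
\begin{align}\label{eks}
\partial_u\bL=\ld\bL,\blam\rd,\qquad \partial_s\bL=\ld\bfeta,\blam\rd,\qquad \bL(1,0)=\bL^{\rm B}.
\end{align}
The second equation is solved for $\blam$ with the homotopy $h$. The superstring products are $\bL^{\rm NS}=\bL(0,1)$. For $\Phi=\eta V$, the EKS action is
\begin{align}
S_{\rm EKS}[\Phi]=\sum_{n\ge1}\frac{1}{(n+1)!}\big\langle\xi\Phi,L^{\rm NS}_n(\Phi^n)\big\rangle=-S_{\eta;L^{\rm NS}}[V].
\end{align}

\niu{Theorem 2}
{\it Let $\phi$ be the local field redefinition (\ref{flow}) for
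\begin{align}\label{line}
\bM(\tau)=\bfeta-\bL(1-\tau,\tau),\qquad \bmu(\tau)=\blam(1-\tau,\tau).
\end{align}
Then, off shell and to all orders in $V$,}
\begin{align}\label{main}
S_{\rm BOZ}[V]=S_{\rm EKS}\big[\eta\,\phi(V)\big].
\end{align}

The pictures of $\lambda_n$ lie between $1$ and $n-1$, so $\mu(\tau)$ is admissible. By (\ref{eks}),
\begin{align}
\partial_\tau\bM=\partial_s\bL-\partial_u\bL=\ld\bfeta-\bL,\blam\rd=\ld\bM,\bmu\rd .
\end{align}
The path starts at the conventional sum $\bfeta-\bL^{\rm B}$ and ends at the alternative sum $\bfeta-\bL^{\rm NS}$. Theorem 1 and (\ref{red}) give (\ref{main}).

The BOZ action is therefore invariant under $\phi(V)\to\phi(V)+\eta\Omega$. The condition $\xi\,\phi(V)=0$ fixes this invariance completely, and is solved by
\begin{align}\label{gf}
V=\phi^{-1}(\xi\Phi),\qquad \eta\Phi=0 .
\end{align}
This partial gauge fixing reduces $S_{\rm BOZ}$ exactly to $S_{\rm EKS}[\Phi]$.

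\niu{Comparison with the known orders}
At lowest order $R=P_0\int_0^1dt$. Inserting (\ref{lowA}) in (\ref{flow}) gives
\begin{align}
\phi(V)=V-\frac12\,\lambda_2^{(1)}(\eta V,V)+O(V^3).
\end{align}
With $\lambda_2^{(1)}=hL_2^{\rm B}$, the condition (\ref{gf}) becomes
\begin{align}\label{gf2}
V=\xi\Phi+\frac{1}{3!}\,\xi L_2^{\rm B}(\xi\Phi,\Phi)+O(\Phi^3).
\end{align}
After replacing $L^{\rm B}$ by $L^{-,{\rm NS}}$, these are the first two terms of the condition in section 5 of \cite{M16}.

A quartic check is provided by the alternative action $S_\eta=-S_{L^\eta;Q}$ of \cite{GM17}. Let $\partial_\tau\hG=\hG\,\blam(0,\tau)$ with $\hG(0)=1$. At $\tau=1$, conjugation by $\hG$ maps $\bL^{\rm NS}$ to $\bQ$ and $\bfeta$ to $\bL^\eta$. Thus $\hG\,\bM(\tau)\,\hG^{-1}$ is a path from $\bfeta-\bL^{\rm B}$ to $\bL^\eta-\bQ$. Its generator is
\begin{align}
\hG\,\big(\blam(1-\tau,\tau)-\blam(0,\tau)\big)\,\hG^{-1}=(1-\tau)\,\blam_3^{(1)}+\dots ,
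\end{align}
where the omitted terms have at least four inputs. Since $\int_0^1dt\,t(1-t)=\frac16$, Theorem 1 gives
\begin{align}
S_{\rm BOZ}[V]=S_\eta\Big[V-\frac1{12}\,\lambda_3^{(1)}(V,\eta V,QV)+O(V^4)\Big].
\end{align}
The quartic terms of $S_\eta$ and $S_{\rm BOZ}$ therefore differ by $\frac1{12}\langle Q\eta V,\lambda_3^{(1)}(V,\eta V,QV)\rangle$. This agrees with equation (4.3) of \cite{GM17}, where the difference was computed directly.

\section{NS-NS triplets}

We now work in the Hilbert space that is large for both left and right movers. Here $\omega$ pairs ghost numbers adding to $3$ and pictures adding to $(-1,-1)$. Equations (\ref{cyc})--(\ref{h}) continue to hold. There are two homotopies, $h$ and $\tilde h$, which anticommute with $\ld\bfteta,\cdot\,\rd$ and $\ld\bfeta,\cdot\,\rd$ respectively.

\subsection*{Three types of triplet}

Let $\bN=\bfeta+\dots$, $\btN=\bfteta+\dots$ and $\bL=\bQ+\dots$ be mutually commuting cyclic $L_\infty$ products. There are three choices of the dynamical product. As in (\ref{kinds}), each comes with an assignment of pictures:
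\begin{align}\label{types}
\begin{array}{c|c|c|c|c|c}
 & (L^c,L^{\tilde c};L^p) & N_n & \widetilde N_n & L_n & \epsilon\\ \hline
{\rm (a)} & (N,\widetilde N;L) & (n-2,n-1) & (n-1,n-2) & (n-1,n-1) & +\\
{\rm (b)} & (L,\widetilde N;N) & (-1,n-1) & (0,n-2) & (0,n-1) & -\\
{\rm (c)} & (N,L;\widetilde N) & (n-1,-1) & (n-2,0) & (n-1,0) & -
\end{array}
\end{align}
All three products may be nonlinear. The string field $\Psi$ has ghost number $0$ and pictures $(0,0)$. The action of a triplet $\mathcal T$ is
\begin{align}\label{ST}
S_{\mathcal T}[\Psi]=\epsilon\int_0^1dt\,\omega\big(\Psi,L^p(G)\big),\qquad
\partial_tG=L^c_G\,L^{\tilde c}_G\,\Psi,\quad G(0)=0 .
\end{align}
This is the WZW-like action of \cite{M16} in the large-space parametrisation, with linear interpolation. We have chosen the overall sign so that the kinetic term is always $\frac12\omega(\Psi,Q\eta\teta\Psi)$.

The constraints $L^c(G)=L^{\tilde c}(G)=0$ hold automatically. To see this, apply (\ref{bianchi}) to $L^c$, $L^{\tilde c}$ and $L^c+L^{\tilde c}$. It follows that the $t$-derivatives of the two constraints are linear and homogeneous in the constraints, which vanish at $t=0$. The same identities then show that $L^c_G$ and $L^{\tilde c}_G$ anticommute.

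The {\it sum} of the triplet is $\bM_{\mathcal T}=\bN+\btN-\bL$. Following \cite{EKS}, an $n$-product of pictures $(k,\tilde k)$ is said to have deficits $(n-1-k,\,n-1-\tilde k)$. Deficits add under the commutator. We write $\bM\sim\bM'$ if $\bM'=e^{\bmu}\bM e^{-\bmu}$ for a generator whose deficits are all non-negative. A {\it normal form} is a cyclic $L_\infty$ product $\bfeta+\bfteta-\bL^S$ in which $\bL^S$ has deficits $(0,0)$. Such an $\bL^S$ is nilpotent and commutes with $\bfeta$ and $\bfteta$. It defines the small-space action
\begin{align}\label{SL}
S_{L^S}[\Phi]=\sum_{n\ge1}\frac{\omega\big(\txi\xi\Phi,L^S_n(\Phi^n)\big)}{(n+1)!}
=\int_0^1dt\,\omega\big(\Psi,L^S(t\Phi)\big),\qquad \Phi=\eta\teta\Psi .
\end{align}

\niu{Theorem 3}
{\it (i) For every triplet $\mathcal T$ in (\ref{types}) there are a normal form $\bfeta+\bfteta-\bL^S\sim\bM_{\mathcal T}$ and a local field redefinition $\phi$ such that
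\begin{align}\label{th3}
S_{\mathcal T}[\Psi]=S_{L^S}\big[\eta\teta\,\phi(\Psi)\big].
\end{align}
(ii) If two triplets, of the same or of different types, satisfy $\bM_{\mathcal T}\sim\bM_{\mathcal T'}$, then $S_{\mathcal T}$ and $S_{\mathcal T'}$ are related by a local field redefinition.}

\smallskip
The off-shell duality of \cite{M16} is the case of (ii) in which the isomorphism maps each member of $\mathcal T$ to the corresponding member of $\mathcal T'$.

\subsection*{Reduction to a pair}

We prove (i) first for types (a) and (b), in which $L^{\tilde c}=\widetilde N$.

\niu{Linearising one constraint}
Suppose that $\btN=\bfteta+\btN_n+\dots$, where $\btN_n$ is the lowest nonlinear term. Nilpotency gives $\ld\bfteta,\btN_n\rd=0$, so conjugation by $\exp(\tilde h\btN_n)$ removes this term. Repeating this, we find $\hg$ with $\hg\,\btN\,\hg^{-1}=\bfteta$. The generators have pictures $(n-1,n-1)$ in type (a) and $(0,n-1)$ in type (b). They have non-negative deficits and preserve the assignments (\ref{types}). We mark the conjugated products with a prime.

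Put $G'=g(G)$ and $B(t)=\teta\,g_G\Psi$. The constraints and (\ref{iso}) give
\begin{align}\label{Gp}
\teta\,G'=0,\qquad \partial_tG'=L^{c\,\prime}_{G'}B,\qquad
\omega\big(\Psi,L^p(G)\big)=\omega\big(g_G\Psi,L^{p\,\prime}(G')\big).
\end{align}
The path $B=\teta\Psi+O(\Psi^2)$ has ghost number $1$ and pictures $(0,-1)$.

\niu{Restriction to the kernel of $\teta$}
Let $\cH_R$ be the kernel of $\teta$ at right-moving picture $-1$, graded by the left-moving picture. Define
\begin{align}\label{wR}
\omega_R(\teta A,y)=\omega(A,y),\qquad y\in\cH_R .
\end{align}
This is well defined because $y$ is $\teta$-exact. For $x=\teta A$ and $y=\teta A'$ we have $\omega(A,\teta A')=-(-)^{xy}\omega(A',\teta A)$, so $\omega_R$ is graded antisymmetric. It pairs ghost numbers adding to $4$, that is, degree $d$ with $-d$. If a cyclic product $b$ commutes with $\teta$, then $b_n(\teta A,x_2,\dots,x_n)=(-)^b\,\teta\,b_n(A,x_2,\dots,x_n)$ for $x_i\in\cH_R$. Hence (\ref{cyc}) holds for $\omega_R$ as well. Sections 2--4 therefore apply to $(\cH_R,\omega_R)$.

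The products $N'$ and $L'$ commute with $\teta$ and have right-moving picture $n-1$, so they act on $\cH_R$. They form an alternative pair in type (a) and a conventional pair in type (b). Comparing (\ref{Gp}) with (\ref{pair}) and using (\ref{red}), we obtain
\begin{align}
S_{\mathcal T}[\Psi]=-W_{N'-L'}[B]\quad\text{in type (a)},\qquad
S_{\mathcal T}[\Psi]=-W_{N'-L'}[\bar B]\quad\text{in type (b)}.
\end{align}
By (\ref{straight}), the path can be replaced in both cases by a constant $V=\teta\Psi+O(\Psi^2)$ in $\cH_R$.

\niu{Passing to the normal form}
Apply the normal form construction of section 2 to $\bN'-\bL'$. Its generators are obtained with $h$ from products that commute with $\bfteta$ and have right-moving picture $n-1$, and they inherit both properties. They are therefore admissible on $\cH_R$ and have non-negative deficits. This shows that $\bM_{\mathcal T}\sim\bfeta+\bfteta-\bL^S$. Theorem 1 and (\ref{reda}) give a local $V'=\teta\Psi+O(\Psi^2)$ in $\cH_R$ with
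\begin{align}
S_{\mathcal T}[\Psi]=-W_{\eta-L^S}[V']=\int_0^1dt\,\omega_R\big(V',L^S(t\eta V')\big).
\end{align}
The redefinition $\phi(\Psi)=\Psi+\txi(V'-\teta\Psi)$ satisfies $\teta\,\phi(\Psi)=V'$. By (\ref{SL}), this proves (\ref{th3}).

For type (c), exchange left and right movers in the argument for type (b). This treats the triplet $(L,N;\widetilde N)$, and gives $\int dt\,\omega(\Psi,\widetilde N(G))=S_{L^S}[-\eta\teta\,\phi(\Psi)]$. Since $L_G$ and $N_G$ anticommute, reordering the constraints amounts to $\Psi\to-\Psi$ in $G$. We obtain (\ref{th3}) with the redefinition $-\phi(-\Psi)$. This completes the proof of (i).

\subsection*{Equivalence of triplets}

Suppose that $\bM_{\mathcal T}\sim\bM_{\mathcal T'}$. By (i), the two normal forms are equivalent. Appendix A then gives $\bL^{S\prime}=\hg\,\bL^S\,\hg^{-1}$, where the generator of $\hg$ has deficits $(0,0)$ and commutes with $\bfeta$ and $\bfteta$.

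Applying the construction (\ref{wR}) twice shows that $\bL^S$ and this generator are cyclic for the small-space form $\omega_S(\eta\teta A,y)=\omega(A,y)$. Hence $\delta S_{L^S}=\omega_S(\delta\Phi,L^S(\Phi))$. By (\ref{iso}), $S_{L^{S\prime}}[g(\Phi)]$ has the same variation. Both vanish at $\Phi=0$, so they are equal. The map $\Phi\to g(\Phi)$ is induced by the local redefinition
\begin{align}
\Psi\to\Psi+\txi\xi\big(g(\eta\teta\Psi)-\eta\teta\Psi\big).
\end{align}
Composing it with the redefinition of (i) for $\mathcal T$, and with the inverse of that for $\mathcal T'$, proves (ii).

\subsection*{Relation to the known NS-NS actions}

{\it For given bosonic products $\bL^{\rm B}$, the following triplets define actions that are related to each other by local field redefinitions:}
\begin{enumerate}
\item the earlier WZW-like triplet $(\bL^{-,{\rm NS}},\bfteta;\bfeta)$ of \cite{M14} and its mirror image;
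\item the triplets $(\bfeta,\bfteta;\bL^{\rm NS,NS})$ of the asymmetric and the symmetric constructions of \cite{EKS};
\item their duals $(\bL^{\eta},\bL^{\teta};\bQ)$ of \cite{GM17,M16}.
\end{enumerate}
By Theorem 3, it is enough to show that each sum is equivalent to $\bfeta+\bfteta-\bL^{\rm B}$.

The products $\bL^{-,{\rm NS}}$ are defined by (\ref{eks}) with $\bfteta$ in place of $\bfeta$. The generators are built with $\tilde h$, so they commute with $\bfeta$. Adding $\bfeta$ to the path (\ref{line}) therefore gives
\begin{align}
\bfeta+\bfteta-\bL^{\rm B}\sim\bfeta+\bfteta-\bL^{-,{\rm NS}} .
\end{align}
The asymmetric products are obtained by applying (\ref{eks}) once more, in the other sector, and the same argument applies. Either sector may be treated first.

The symmetric construction of \cite{EKS}, reviewed in section 2 of \cite{M16}, gives a family $\bL(s,\tilde s;u)$ and a generator $\blam(s,\tilde s;u)$ with non-negative deficits. They satisfy
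\begin{align}
\partial_u\bL=\ld\bL,\blam\rd,\qquad \partial_s\bL=\ld\bfeta,\blam\rd,\qquad \partial_{\tilde s}\bL=\ld\bfteta,\blam\rd,
\end{align}
with $\bL(1,1;0)=\bL^{\rm B}$ and $\bL(0,0;1)=\bL^{\rm NS,NS}$. Thus $\bfeta+\bfteta-\bL(1-\tau,1-\tau;\tau)$ obeys (\ref{path}), which gives the required equivalence. Finally, a dual triplet is by definition the conjugate of $(\bfeta,\bfteta;\bL^{\rm NS,NS})$ by an isomorphism of deficits $(0,0)$. This proves the statement.

For the earlier WZW-like action the redefinition can be written directly. That action is, up to sign, the BOZ action on $\cH_R$, with $V=\teta\Psi$ and with $\bL^{-,{\rm NS}}$ in place of $\bL^{\rm B}$. Theorem 2 applies without change. The partial gauge fixing
\begin{align}
\Psi=\txi\,\phi^{-1}(\xi\Phi),\qquad \eta\Phi=\teta\Phi=0,
\end{align}
therefore reduces it to the asymmetric $L_\infty$ action to all orders.

\section{Conclusion}

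We have shown that a WZW-like action is determined, up to a local field redefinition, by the equivalence class of the sum of its $L_\infty$ products. The division of this sum into constraints and a dynamical product can be changed without changing the classical theory. With one picture number, the action (\ref{W}) is gauge invariant even when no such division is given. Along the path (\ref{line}) it interpolates between the BOZ and EKS actions, and the flow (\ref{flow}) identifies the two. The conventional, alternative and $L_\infty$ actions are thus off-shell equivalent to all orders, in both the heterotic NS sector and the NS-NS sector.

The redefinitions are finite at each order, but we have not studied their convergence or their Jacobians. We have also not treated the Ramond sectors. Their half-integer pictures would require a different choice of boundary conditions in (\ref{bvp}).

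\appendix
\section{Uniqueness of the normal form}

{\it Let $\bM=\bfeta+\bfteta-\bL$ and $\bM'=\bfeta+\bfteta-\bL'$ be normal forms with $\bM\sim\bM'$. Then $\bL$ and $\bL'$ are conjugate by the exponential of a generator that has deficits $(0,0)$ and commutes with $\bfeta$ and $\bfteta$.}

The proof is an obstruction argument of the kind familiar from \cite{GoMi}. All products below are cyclic and have non-negative deficits. Put $\Delta=\ld\bfeta+\bfteta,\cdot\,\rd$. It raises the total deficit by one.

First, let $\mathbf{x}$ be an $n$-product of total deficit $r\ge1$ with $\Delta\mathbf{x}=0$. We claim that $\mathbf{x}=\Delta\mathbf{y}$ for some $\mathbf{y}$ of total deficit $r-1$. Let $\mathbf{x}_d$ be the component of $\mathbf{x}$ with the largest left-moving deficit $d$. Then $\ld\bfeta,\mathbf{x}_d\rd=0$. If $d\ge1$, subtract
\begin{align}
\Delta(h\mathbf{x}_d)=\mathbf{x}_d+\ld\bfteta,h\mathbf{x}_d\rd
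\end{align}
from $\mathbf{x}$. This lowers the largest left-moving deficit. After finitely many steps the remainder $\mathbf{x}_0$ has deficits $(0,r)$, and it commutes with both $\bfeta$ and $\bfteta$. It equals $\Delta(\tilde h\mathbf{x}_0)$, which proves the claim.

Now let $\bM'=\hg\,\bM\,\hg^{-1}$ with $\hg=e^{\bmu}$, and let $\bmu_n$ be the lowest term of $\bmu$. The $n$-input part of this relation is
\begin{align}\label{A2}
\bL'_n-\bL_n=\Delta\bmu_n-\ld\bQ,\bmu_n\rd .
\end{align}
Let $\mathbf{x}$ be the part of $\bmu_n$ of largest total deficit $r$. The left-hand side of (\ref{A2}) has deficit zero, so $\Delta\mathbf{x}=0$.

If $r\ge1$, write $\mathbf{x}=\Delta\mathbf{y}$ and put $\boldsymbol{\nu}=\ld\bM,\mathbf{y}\rd$. This is a generator with non-negative deficits. It commutes with $\bM$, and its lowest term is $\mathbf{x}-\ld\bQ,\mathbf{y}\rd$. Thus $\hg\,e^{-\boldsymbol{\nu}}$ still maps $\bM$ to $\bM'$, and the $n$-input term of its generator has total deficit at most $r-1$. After finitely many such steps we reach $r=0$.

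For $r=0$, the two components of $\Delta\bmu_n=0$ say that $\bmu_n$ commutes with $\bfeta$ and with $\bfteta$. Then $e^{\bmu_n}\bM e^{-\bmu_n}$ is again a normal form. It is mapped to $\bM'$ by $\hg\,e^{-\bmu_n}$, whose generator starts at $n+1$ inputs or more. Continuing by induction on $n$, we obtain the required isomorphism as the infinite product $\cdots e^{\bmu_3}e^{\bmu_2}$.

\small
\begin{thebibliography}{99}

\bibitem{M16} H.~Matsunaga, ``Notes on the Wess-Zumino-Witten-like structure: $L_\infty$ triplet and NS-NS superstring field theory,'' arXiv:1612.08827.

\bibitem{EKS} T.~Erler, S.~Konopka and I.~Sachs, ``NS-NS sector of closed superstring field theory,'' JHEP {\bf 1408} (2014) 158 [arXiv:1403.0940].

\bibitem{GM17} K.~Goto and H.~Matsunaga, ``$A_\infty/L_\infty$ structure and alternative action for WZW-like superstring field theory,'' JHEP {\bf 1701} (2017) 022 [arXiv:1512.03379].

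\bibitem{BOZ} N.~Berkovits, Y.~Okawa and B.~Zwiebach, ``WZW-like action for heterotic string field theory,'' JHEP {\bf 0411} (2004) 038 [hep-th/0409018].

\bibitem{M14} H.~Matsunaga, ``Nonlinear gauge invariance and WZW-like action for NS-NS superstring field theory,'' JHEP {\bf 1509} (2015) 011 [arXiv:1407.8485].

\bibitem{Berk} N.~Berkovits, ``Super-Poincar\'e invariant superstring field theory,'' Nucl.\ Phys.\ B {\bf 450} (1995) 90 [hep-th/9503099].

\bibitem{EOT} T.~Erler, Y.~Okawa and T.~Takezaki, ``$A_\infty$ structure from the Berkovits formulation of open superstring field theory,'' arXiv:1505.01659.

\bibitem{E15} T.~Erler, ``Relating Berkovits and $A_\infty$ superstring field theories; large Hilbert space perspective,'' JHEP {\bf 1602} (2016) 121 [arXiv:1510.00364].

\bibitem{GM15} K.~Goto and H.~Matsunaga, ``On-shell equivalence of two formulations for superstring field theory,'' arXiv:1506.06657.

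\bibitem{GK} K.~Goto and H.~Kunitomo, ``Construction of action for heterotic string field theory including the Ramond sector,'' arXiv:1606.07194.

\bibitem{KS} H.~Kunitomo and T.~Sugimoto, ``Heterotic string field theory with cyclic $L_\infty$ structure,'' PTEP {\bf 2019} (2019) 063B02 [arXiv:1902.02991].

\bibitem{K21} H.~Kunitomo, ``Type II superstring field theory revisited,'' arXiv:2106.07917.

\bibitem{Kroyter} M.~Kroyter, ``Superstring field theory in the democratic picture,'' arXiv:0911.2962.

\bibitem{E17} T.~Erler, ``Superstring field theory and the Wess-Zumino-Witten action,'' arXiv:1706.02629.

\bibitem{CMW} A.~S.~Cattaneo, P.~Mnev and K.~Wernli, ``Constrained systems, generalized Hamilton-Jacobi actions, and quantization,'' arXiv:2012.13270; ``Quantum Chern-Simons theories on cylinders: BV-BFV partition functions,'' arXiv:2012.13983.

\bibitem{Moser} J.~Moser, ``On the volume elements on a manifold,'' Trans.\ Amer.\ Math.\ Soc.\ {\bf 120} (1965) 286.

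\bibitem{Zw} B.~Zwiebach, ``Closed string field theory: Quantum action and the B-V master equation,'' Nucl.\ Phys.\ B {\bf 390} (1993) 33 [hep-th/9206084].

\bibitem{GoMi} W.~M.~Goldman and J.~J.~Millson, ``The deformation theory of representations of fundamental groups of compact K\"ahler manifolds,'' Publ.\ Math.\ IH\'ES {\bf 67} (1988) 43.

\end{thebibliography}
\end{document}
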